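\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}[1]{\mathbf{#1}}
\newcommand{\fm}[1]{\mathsf{#1}}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\pltl}{\mathrm{PLTL}}
\newcommand{\ctl}{\mathrm{CTL}_k}
\newcommand{\ctls}{\mathrm{CTL}^*_k}
\newcommand{\FML}{\mathrm{EQLTL}(\mathrm{EQCTL}^*_k)}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\leaf}{\fm{leaf}}
\newcommand{\acc}{\mathit{acc}}

\title{The exact complexity of temporalized logics\\ and automata for time granularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
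Layered structures describe a system at infinitely many time granularities. Franceschet and Montanari proved that the temporalized logic $\FML$ is as expressive as monadic second-order logic over both downward and upward unbounded layered structures, and that it is elementarily decidable. We determine its complexity. Satisfiability is 3EXPTIME-complete over downward unbounded structures and 3EXPSPACE-complete over upward unbounded ones.

These results are part of a classification that gives matching upper and lower bounds for every number of quantifier alternations in each of the two component logics. We also lower the bound for the emptiness of finite tree sequence automata from 2EXPTIME to PSPACE, which is optimal. Finally, we show that a temporalized fixpoint logic is expressively complete, and that it is only EXPTIME-complete over downward and EXPSPACE-complete over upward structures. No logic containing the basic linear and branching operators can do better.
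\end{abstract}

\section{Introduction}

This paper is about the cost of reasoning with infinitely many time granularities. Section~\ref{sec:back} recalls the structures and logics involved. Section~\ref{sec:contr} describes our results, and Section~\ref{sec:rel} connects them with earlier work on quantified temporal logics and on automata.

\subsection{Layered structures and their logics}\label{sec:back}

A $k$-refinable layered structure is a stack of discrete temporal domains in which a point of one domain splits into $k$ points of the next finer domain. In a \emph{downward unbounded layered structure} (DULS) the stack starts from a coarsest domain and is refined forever. In an \emph{upward unbounded layered structure} (UULS) it starts from a finest domain and is coarsened forever. Montanari, Peron and Policriti~\cite{MPP99} proved that the monadic second-order (MSO) theories of both are decidable. Their complexity is nonelementary.

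Franceschet and Montanari~\cite{FM04} observed that either structure can be cut into an infinite sequence of trees. A linear time logic can then move along the sequence, while a branching time logic describes the individual trees. Their main result is that one such combination, $\FML$, has the full expressive power of MSO over DULSs and over UULSs, and that its satisfiability problem is elementary. The proof goes through \emph{temporalized automata}, which are B\"uchi automata whose transitions are labeled by tree automata. They give no lower bound, and they list a better upper bound over UULSs among the directions for further work.

\subsection{Our contributions}\label{sec:contr}

We settle the complexity of these problems for every $k\ge2$. Each entry of the following table is a completeness result.

\begin{center}
\begin{tabular}{lll}
\hline
Problem & Bound in \cite{FM04} & This paper\\
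\hline
$\FML$ over DULSs & elementary & 3EXPTIME\\
$\FML$ over UULSs & elementary & 3EXPSPACE\\
Automata emptiness over UULSs & 2EXPTIME & PSPACE\\
$\mu_1(\mu_k)$ over DULSs & -- & EXPTIME\\
$\mu_1(\mu_k)$ over UULSs & -- & EXPSPACE\\
\hline
\end{tabular}
\end{center}

The first two rows are instances of Theorem~\ref{th:main}. That theorem covers any number of quantifier blocks in the outer logic, any number in the inner logic, and three choices of inner logic. The last two rows concern the temporalization of the directed $\mu$-calculus by the linear time $\mu$-calculus. This logic is expressively complete and closed under negation, and it saves two exponentials over $\FML$ (Theorem~\ref{th:mu}).

It may be surprising that the upward case, where all trees are finite, gives the larger classes. The reason is that all leaves of a tree in a UULS have the same depth. Different branches therefore share a clock that no formula has to store. To verify a computation, a branch only needs to record a tape position, and the length of the computation can be exponential in the number of tape cells.

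\subsection{Related fields}\label{sec:rel}

\paragraph{Quantified temporal logics.}
The alternation hierarchy of quantified linear time logic was classified by Sistla, Vardi and Wolper~\cite{SVW87}. Laroussinie and Markey~\cite{LM14} classified those of quantified CTL and CTL$^*$ over infinite trees of arbitrary finite branching, extending~\cite{VS85,KMTV00}. In particular, satisfiability with $q$ blocks, the first one universal, is $(q+1)$-EXPTIME-complete for CTL and $(q+2)$-EXPTIME-complete for CTL$^*$. Our bounds for DULSs are essentially a transfer of these results to directed trees and to temporalization, and our upper bounds use the same standard automata constructions. The main novelty is the classification for UULSs. It does not follow from those results, nor from the TOWER-completeness results for unbounded alternation over arbitrary finite trees in~\cite{BD22}.

\paragraph{One-letter alternating automata.}
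The heights of the complete trees accepted by a tree automaton form the language of a one-letter alternating automaton. Emptiness for such automata is PSPACE-complete~\cite{Hol95,JS07}, and there is a corresponding result for systolic tree automata~\cite{MR95}. Our PSPACE algorithm combines the familiar iteration on sets of states with a search for a B\"uchi lasso. Our lower bounds check a computation backwards, one cell per branch. This idea is taken from Jan\v{c}ar and Sawa~\cite{JS07}; a succinct version for one-counter games appears in~\cite{JOS18}.

\paragraph{Nested counters.}
We store tape positions in nested binary counters, a technique that goes back to Stockmeyer~\cite{Sto74} and is used in~\cite{SVW87,LM14}. Using the branching of a path to select a position is in the spirit of~\cite{VS85}. Here the counters must move up and down according to the branch, keep all branches synchronized, and use no more quantifier blocks than the upper bounds allow.

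\bigskip\noindent
Section~\ref{sec:defs} defines the logics and translates them into automata. Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:lower} proves the lower bounds and states the classification. Section~\ref{sec:mu} treats the fixpoint logic, and Section~\ref{sec:concl} concludes.

\section{Temporalized logics and automata}\label{sec:defs}

Let $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. The classes $j$-EXPTIME and $j$-EXPSPACE are defined by the bound $\exp_j(\poly(n))$, so $0$-EXPSPACE is PSPACE. Reductions are polynomial-time many-one reductions. The arity $k\ge2$ and the numbers of quantifier blocks are fixed.

A tree is a nonempty prefix-closed set of words over $\{0,\dots,k-1\}$, labeled by sets of proposition letters. The \emph{complete tree of height $H\le\infty$} consists of all words of length at most $H$. For finite $H$, the \emph{almost $k$-ary tree of height $H$} is obtained from it by removing the words that begin with $k-1$. A node is \emph{inner} if it is not a leaf. We use the representation of layered structures given in~\cite{FM04}.

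\begin{definition}[Layered structures]
A DULS is a sequence $t_0,t_1,\dots$ of labeled complete infinite trees. A UULS is a sequence $t_0,t_1,\dots$ in which $t_i$ is a labeled almost $k$-ary tree of height $i$.
\end{definition}

We consider three branching time logics.
\begin{itemize}
\item $\ctls$ is CTL$^*$ with additional next operators $\op{X}_0,\dots,\op{X}_{k-1}$. The path formula $\op{X}_d\psi$ says that the path moves to child $d$ and $\psi$ holds from there. Path quantifiers range over maximal paths, and all next operators are false at a leaf.
\item $\ctl$ is the fragment built from Boolean connectives, $\op{EX}$, $\op{EX}_d$, $\op{E}(\cdot\U\cdot)$ and $\op{A}(\cdot\U\cdot)$. We put $\op{AX}\varphi=\neg\op{EX}\neg\varphi$ and $\leaf=\neg\op{EX}\top$, and we use $\op{EF}$ and $\op{AG}$ as usual.
\item $\mu_k$ is the modal $\mu$-calculus with modalities $\op{EX}$ and $\op{EX}_d$, and with guarded fixpoint variables.
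\end{itemize}
The usual fixpoint definitions embed $\ctl$ into $\mu_k$ with linear overhead. For instance, $\op{A}(\varphi\U\psi)$ becomes $\mu Z.\,\psi\vee(\varphi\wedge\op{EX}\top\wedge\op{AX}Z)$. Propositional linear time logic is denoted by $\pltl$.

For a logic $\T$, let $\Sigma_q\T$ be the set of formulas $\exists\bar Q_1\forall\bar Q_2\cdots\theta$ with $q$ alternating, possibly empty, blocks of propositional quantifiers and $\theta\in\T$. The dual set is $\Pi_q\T$. A quantifier ranges over all interpretations of its letter.

\begin{definition}[Temporalized logics]\label{def:logic}
Let $p\ge1$, $q\ge0$ and $\T\in\{\ctl,\mu_k,\ctls\}$. A formula of $\Sigma_p\pltl(\Sigma_q\T)$ consists of an outer prefix $\exists\bar Q_1\forall\bar Q_2\cdots$ of $p$ blocks, followed by a $\pltl$ formula whose atoms are $\Sigma_q\T$ formulas. At position $i$, an atom is evaluated at the root of $t_i$. The outer quantifiers relabel all nodes of all trees. A formula is \emph{separated} if the letters bound by the outer prefix occur only as atoms on their own. Throughout the paper,
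\[
m=q+1\ \text{ if }\T\in\{\ctl,\mu_k\},\qquad m=q+2\ \text{ if }\T=\ctls .
\]
\end{definition}

In a separated formula the outer quantifiers effectively range over sets of positions of the sequence. The logic $\FML$ is $\Sigma_1\pltl(\Sigma_1\ctls)$. For $p=1$ the scope of the outer quantifiers does not matter, since deleting them preserves satisfiability. Note that an atom $\exists\bar Q\,\theta$ may be negated by the outer logic.

\begin{definition}[Temporalized automata \cite{FM04}]
A temporalized automaton is a B\"uchi automaton whose alphabet is a finite set of tree automata, called its \emph{labels}. It accepts $t_0,t_1,\dots$ if the B\"uchi automaton accepts some word $X_0X_1\cdots$ such that $X_i$ accepts $t_i$ for all $i$.
\end{definition}

On infinite trees we use alternating and nondeterministic parity automata (APTs and NPTs). An APT has \emph{weight} $s$ if its numbers of states, priorities and proposition letters are all at most $s$. An NPT has \emph{order} $s$ if it has at most $2^s$ states, $s$ priorities and $s$ proposition letters. Thus an NPT of order $s$ is an APT of weight $2^s$. A temporalized automaton has \emph{order} $s$ if it has at most $2^s$ states and at most $2^s$ labels, each of them an NPT of order $s$.

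We use the following known facts.
\begin{description}
\item[(F1)] A formula of length $n$ can be translated, in time $2^{\poly(n)}$, into an equivalent APT. Its weight is $\poly(n)$ for $\mu_k$, and hence for $\ctl$, and $2^{\poly(n)}$ for $\ctls$~\cite{EJ91,KVW00}. (To handle $\op{X}_d$, treat the direction of a node as a letter and let the automaton keep it in its state.)
\item[(F2)] A Boolean combination of $l$ APTs of weight $s$, in which each occurs once, is recognized by an APT of weight $O(ls)$. An APT of weight $s$ can be converted, in time $2^{\poly(s)}$, into an equivalent NPT of order $\poly(s)$~\cite{MS95}. Projecting letters out of an NPT does not increase its order.
\item[(F3)] The states from which an NPT of order $s$ accepts some tree can be computed in time $2^{\poly(s)}$~\cite{EJ99}.
\item[(F4)] A B\"uchi automaton with $N$ states can be complemented with $2^{\poly(N)}$ states, in time polynomial in this bound and in the alphabet size. A $\Sigma_p\pltl$ formula of length $n$ has an equivalent B\"uchi automaton whose states are strings of length $\exp_{p-1}(\poly(n))$, and whose initial states, final states and transitions can be recognized within that amount of space. Satisfiability of $\Sigma_p\pltl$ is $(p-1)$-EXPSPACE-complete~\cite{SVW87}.
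\end{description}

We first bound the automata needed for the inner formulas.

\begin{lemma}[Translation of inner formulas]\label{lm:inner}
A Boolean combination of $\Sigma_q\T$ formulas, of total length $n$, has an equivalent NPT of order $\exp_{m-1}(\poly(n))$. It can be computed in time $\exp_m(\poly(n))$.
\end{lemma}

\begin{proof}
By (F1), each quantifier-free part has an APT of weight $\exp_{m-q-1}(\poly(n))$. To process an existential block, convert the current APT into an NPT and project. By (F2), this takes weight $s$ to weight $2^{\poly(s)}$. For a universal block, complement before and after. After $q$ blocks the weight is $\exp_{m-1}(\poly(n))$. Now form the Boolean combination and convert it into an NPT.
\end{proof}

The next lemma adds size bounds to the partition argument of~\cite{FM04}.

\begin{lemma}[Projection and complementation]\label{lm:compl}
Let $A$ be a temporalized automaton of order $s$. Over DULSs, every projection of its language is recognized by an automaton of order $s$. The complement is recognized by an automaton of order $2^{O(s)}$, computable in time $\exp_2(O(s))$.
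\end{lemma}

\begin{proof}
Different trees of a sequence are relabeled independently, so for projection it suffices to project every label.

Let $X_1,\dots,X_l$ be the labels, with $l\le2^s$. The \emph{type} of a tree is the set of indices $i$ such that $X_i$ accepts it. By (F2), the trees of type $\tau$ are recognized by an NPT $Y_\tau$ of order $2^{O(s)}$. Replace each transition labeled $X_i$ by transitions labeled with all types $\tau\ni i$. The resulting B\"uchi automaton accepts the sequence of types of a DULS if and only if $A$ accepts that DULS. Complement it by (F4), and replace each $\tau$ by $Y_\tau$. Since every DULS has exactly one sequence of types, the result recognizes the complement.
\end{proof}

\begin{lemma}[Translation of temporalized formulas]\label{lm:outer}
Let $\Phi\in\Sigma_p\pltl(\Sigma_q\T)$ have length $n$. The following hold over DULSs.
\begin{enumerate}
\item If $\Phi$ is separated, it is equivalent to a temporalized automaton with at most $2^n$ labels, each of order $\exp_{m-1}(\poly(n))$. The labels can be computed in time $\exp_m(\poly(n))$, and the B\"uchi automaton is given implicitly as in {\rm(F4)}.
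\item In general, $\Phi$ is equivalent to a temporalized automaton of order $\exp_{m+p-2}(\poly(n))$, computable in time $\exp_{m+p-1}(\poly(n))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\theta_1,\dots,\theta_l$ be the atoms of $\Phi$ other than the letters bound by the outer prefix. Their truth values are not affected by that prefix. Replacing them by fresh letters gives a $\Sigma_p\pltl$ formula, and (F4) gives a B\"uchi automaton that reads subsets $\tau$ of $\{1,\dots,l\}$. Replace $\tau$ by the NPT that Lemma~\ref{lm:inner} provides for $\bigwedge_{i\in\tau}\theta_i\wedge\bigwedge_{i\notin\tau}\neg\theta_i$.

(2) Write $\Phi$ as $\exists\bar Q_1\neg\exists\bar Q_2\cdots\neg\exists\bar Q_p\,\varphi$, where $\varphi$ has no outer quantifiers. Part (1), with $p=1$, gives an automaton of order $\exp_{m-1}(\poly(n))$ for $\varphi$. Apply Lemma~\ref{lm:compl} to perform $p$ projections and $p-1$ complementations.
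\end{proof}

\section{Upper bounds for time granularity}\label{sec:upper}

It remains to test the automata for emptiness. Over DULSs any tree may occur at any position. Over UULSs we must also keep track of heights.

\subsection{Downward unbounded layered structures}

\begin{theorem}[Upper bounds over DULSs]\label{th:down}
Satisfiability of $\Sigma_p\pltl(\Sigma_q\T)$ over DULSs is in $(m+p-1)$-{\rm EXPTIME}. For separated formulas it is in $m$-{\rm EXPTIME} if $p\le m$, and in $(p-1)$-{\rm EXPSPACE} if $p>m$.
\end{theorem}

\begin{proof}
As in~\cite{FM04}, discard the transitions whose labels have empty languages, and look for a reachable cycle through a final state. By (F3), this takes time $2^{\poly(s)}$ for an automaton of order $s$. Lemma~\ref{lm:outer}(2) gives the first claim.

For a separated formula use Lemma~\ref{lm:outer}(1). The nonempty labels are tabulated in time $\exp_m(\poly(n))$. By Savitch's theorem, the search for the cycle takes additional space $\exp_{p-1}(\poly(n))$. It can also be done in time $\exp_p(\poly(n))$. The two remaining claims follow.
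\end{proof}

\subsection{Upward unbounded layered structures}

A \emph{finite tree automaton} has a set of states, a set of initial states, and three kinds of transitions. These are $(z,a)$ for a leaf labeled $a$, $(z,a,z_0,\dots,z_{k-2})$ for a root that is not a leaf, and $(z,a,z_0,\dots,z_{k-1})$ for the other nodes. It accepts an almost $k$-ary tree if states can be assigned to the nodes consistently with the transitions, with an initial state at the root. A \emph{finite tree sequence automaton} is a temporalized automaton with labels of this kind.

\begin{theorem}[Emptiness of finite tree sequence automata]\label{th:pspace}
Whether a finite tree sequence automaton accepts some UULS can be decided in polynomial space. More precisely, suppose that its labels have total size $N$. Suppose also that its B\"uchi states are strings of length $\sigma$, and that its initial states, final states and transitions can be recognized in space $\sigma$. Then space $\poly(N+\sigma)$ suffices.
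\end{theorem}

\begin{proof}
Take the state sets of the labels to be disjoint. Let $U_h$ be the set of states from which some labeled complete tree of height $h$ has a run that uses only transitions of the first and third kinds. Then $U_0$ is the set of states that have a leaf transition. Since sibling subtrees are labeled independently,
\[
U_{h+1}=\{z\mid\text{there is a transition }(z,a,z_0,\dots,z_{k-1})\text{ with }z_0,\dots,z_{k-1}\in U_h\}.
\]
Put $V_0=\bot$ and $V_{h+1}=U_h$. Then $V_{i+1}=F(V_i)$ for a function $F$ computable in time $\poly(N)$.

Call a label \emph{enabled at $\bot$} if one of its initial states has a leaf transition. Call it \emph{enabled at a set $V$} if one of its initial states has a root transition whose $k-1$ targets all lie in $V$. A label accepts some almost $k$-ary tree of height $i$ if and only if it is enabled at $V_i$.

Consider the graph whose vertices are pairs $(b,V)$, where $b$ is a B\"uchi state and $V$ is $\bot$ or a set of states. It has an edge from $(b,V)$ to $(b',F(V))$ whenever some transition from $b$ to $b'$ has a label enabled at $V$. The trees of a UULS are labeled independently. Hence some UULS is accepted if and only if this graph has an infinite path that starts at some $(b_0,\bot)$ with $b_0$ initial and visits final B\"uchi states infinitely often. The graph is finite, so this asks for a reachable cycle through a final state. A vertex takes $O(N+\sigma)$ bits, and Savitch's theorem gives the bound.
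\end{proof}

\begin{example}[B\"uchi states may have to repeat]
Take one final state with two loops, labeled by automata for the trees of even height and of odd height. This automaton accepts every UULS, although neither loop accepts any UULS alone. The criterion that precedes Lemma~3.8 of~\cite{FM04} considers only lassos without repeated states, so it misses this case. Theorem~\ref{th:pspace} does not use that criterion, and it implies the 2EXPTIME bound stated there.
\end{example}

To reuse Section~\ref{sec:defs}, we represent finite trees by infinite ones. Let $\#$ be a fresh letter. A \emph{padding} of a finite tree $t$ is a complete infinite tree that extends $t$ and in which $\#$ holds exactly at the new nodes. The other letters are arbitrary at the new nodes.

\begin{lemma}[Padding]\label{lm:pad}
\begin{enumerate}
\item From $\Phi\in\Sigma_p\pltl(\Sigma_q\T)$ one can compute in polynomial time a formula $\Phi^\#$ with the same quantifier blocks, which is separated if $\Phi$ is, and whose atoms are in $\Sigma_q\ctls$ if $\T=\ctls$ and in $\Sigma_q\mu_k$ otherwise. For every UULS and every choice of paddings of its trees, the UULS satisfies $\Phi$ if and only if the sequence of paddings satisfies $\Phi^\#$.
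\item From an NPT $X$ of order $s$ one can compute, in time $2^{\poly(s)}$, a finite tree automaton that accepts an almost $k$-ary tree $t$ if and only if $X$ accepts some padding of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Embed $\ctl$ into $\mu_k$ first. Conjoin $\neg\#$ to the argument of every inner next operator and to the right argument of every inner until operator. In the case of $\ctls$, also restrict every path quantifier to the paths that satisfy $\op{G}(\neg\#\wedge\op{X}\#\to\op{AX}\#)$. These are the paths that leave $t$ at a leaf, that is, the extensions of maximal paths of $t$. By induction, each translated formula has the same value as the original at the nodes of $t$. Propositional quantifiers preserve the correspondence, because relabeling a padding of $t$ gives a padding of a relabeling of $t$, and every relabeling of $t$ arises in this way.

(2) Restrict $X$ to node labels containing $\#$, and use (F3) to compute the set $Z$ of states from which it accepts some tree. Then consider the transitions $(z,a,z_0,\dots,z_{k-1})$ of $X$ with $\#\notin a$. Keep all of them. Add the root transition $(z,a,z_0,\dots,z_{k-2})$ if $z_{k-1}\in Z$, and add the leaf transition $(z,a)$ if all $z_d$ lie in $Z$. This is correct because the parity condition does not depend on finite prefixes of a path.
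\end{proof}

\begin{theorem}[Upper bounds over UULSs]\label{th:up}
Satisfiability of $\Sigma_p\pltl(\Sigma_q\T)$ over UULSs is in $(m+p-1)$-{\rm EXPSPACE}. For separated formulas it is in $\max(m,p-1)$-{\rm EXPSPACE}.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lm:outer} to $\Phi^\#$, and convert the labels by Lemma~\ref{lm:pad}(2). The resulting finite tree sequence automaton accepts exactly the UULSs that satisfy $\Phi$. In general its size is $\exp_{m+p-1}(\poly(n))$. In the separated case we have $N=\exp_m(\poly(n))$ and $\sigma=\exp_{p-1}(\poly(n))$. Now apply Theorem~\ref{th:pspace}.
\end{proof}

\section{Lower bounds for time granularity}\label{sec:lower}

One reduction serves for both kinds of structure. We put computations into a form suited to branching, show how to maintain a large counter along every branch, and then combine the two.

\subsection{Computations on a ring}

\begin{definition}[Ring systems]
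A \emph{ring system} consists of a finite set $\Gamma$, a function $f:\Gamma^2\to\Gamma$, and distinct symbols $\mathit{start},\mathit{blank},\acc\in\Gamma$. For even $W\ge4$, its \emph{table} $\rho_W:\mathbb N\times\mathbb Z_W\to\Gamma$ is given by $\rho_W(0,0)=\mathit{start}$, by $\rho_W(0,v)=\mathit{blank}$ for $v\ne0$, and by
\[
\rho_W(h+1,v)=f\bigl(\rho_W(h,v-1),\,\rho_W(h,v+1)\bigr).
\]
\end{definition}

\begin{lemma}[Ring systems simulate machines]\label{lm:ring}
Let $M$ be a deterministic Turing machine with one one-way infinite tape that halts on all inputs. There is a constant $c$ with the following property. From an input $w$, on which $M$ uses space $\sigma$ and time $t$, one can compute in time $\poly(|w|)$ a ring system such that:
\begin{enumerate}
\item for even $W\ge c(|w|+\sigma+1)$, $M$ accepts $w$ if and only if $\rho_W(h,0)=\acc$ for some $h$;
\item for even $W\ge c(|w|+t+1)$, $M$ accepts $w$ if and only if $\rho_W(W-2,0)=\acc$.
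\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_w$ be a machine that starts in cell $0$ of a blank tape, writes $w$, and runs $M$. If $M$ accepts, then $M_w$ returns to cell $0$, erases it, and stays there forever in a special state. If $M$ rejects, then $M_w$ stays where it is forever, in another state.

Let $\Delta$ be the set of cell contents, where the scanned cell also records the state. Let $\mathit{start}$ be the initial content of cell $0$, and let $\acc$ be its final content after acceptance. The next content of a cell is a function $g:\Delta^3\to\Delta$ of the cell and its two neighbors. For suitable $c$, under either hypothesis the computation is unchanged if the tape is closed into a ring of $W/2$ cells. Let $e(h,i)$ be the content of cell $i$ of that ring at time $h$.

Put $\Gamma=\Delta\cup\Delta^2$. For $\alpha,\beta,\beta',\gamma\in\Delta$, let $f(\alpha,\beta)$ be the pair $(\alpha,\beta)$, and let $f((\alpha,\beta),(\beta',\gamma))=g(\alpha,\beta,\gamma)$. The other values of $f$ are arbitrary. By induction on $h$, even rows of the table consist of symbols of $\Delta$, odd rows consist of pairs, and
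\[
\rho_W(2h,2i)=e(h,i),\qquad \rho_W(2h+1,2i+1)=(e(h,i),e(h,i+1)).
\]
This proves (1). Under the hypothesis of (2), $M_w$ reaches its final configuration within $W/2-1$ steps, which proves (2).
\end{proof}

As a first application, the bound of Theorem~\ref{th:pspace} is tight. This is the argument of~\cite{JS07} in the present notation.

\begin{corollary}[Complexity of finite tree sequence automata]
The emptiness problem for finite tree sequence automata over UULSs is {\rm PSPACE}-complete.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lm:ring}(1) to a polynomial-space machine, with $W$ polynomial in $|w|$. Define a finite tree automaton $X$ over a one-symbol alphabet, with states $\mathbb Z_W\times\Gamma$ and a separate initial state. The states $(v,\rho_W(0,v))$ have leaf transitions. Whenever $f(\beta,\gamma)=\alpha$, the state $(v,\alpha)$ may send $(v-1,\beta)$ to child $0$ and $(v+1,\gamma)$ to all other children. By induction, the complete tree of height $h$ has a run from $(v,\alpha)$ if and only if $\rho_W(h,v)=\alpha$. The initial state sends $(0,\acc)$ to all children of the root. A two-state temporalized automaton expresses that some tree of the sequence is accepted by $X$. It accepts a UULS if and only if $M$ accepts $w$.
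\end{proof}

\subsection{Registers along branches}

In this subsection all trees are complete, of height $1\le H\le\infty$. By convention every positive integer divides $\infty$. For $n\ge2$ let
\[
N_0=2^n,\qquad N_{j+1}=2^{N_j},\qquad L_0=1,\qquad L_{j+1}=L_jN_j .
\]
A \emph{$j$-head} is a node whose depth is a multiple of $L_j$. Its \emph{index} is its depth divided by $L_j$, and its \emph{address} is its index modulo $N_j$. The \emph{$j$-block} of an inner $j$-head $x$ consists of $x$ and its descendants at distance less than $L_j$.

If $L_j$ divides $H$, the $j$-blocks partition the inner nodes. If moreover $j\ge1$, every path across a $j$-block meets $N_{j-1}$ many $(j-1)$-heads, whose addresses are $0,1,\dots,N_{j-1}-1$ in this order.

\begin{definition}[Registers]
Suppose that $L_j$ divides $H$, and let $0\le v<N_j$. Bits are listed from the most significant one.

A \emph{$0$-register} is a tuple $R=(R^1,\dots,R^n)$ of letters. It \emph{stores} $v$ at a node if these letters spell the $n$ bits of $v$ there.

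For $j\ge1$, a \emph{$j$-register} is a single letter $R$. Number the bits of $v$ from $0$ to $N_{j-1}-1$. The register \emph{stores} $v$ at an inner $j$-head $x$ if, at every $(j-1)$-head $y$ in the block of $x$, the value of $R$ is the bit of $v$ numbered by the address of $y$.

Let $I$ be $\top$ or a letter that is constant on each $j$-block. A $j$-register \emph{follows $I$} if it stores $0$ at the root and satisfies the following condition. Whenever it stores $v$ at a $j$-head $x$, and $x'$ is an inner $j$-head at distance $L_j$ below $x$, it stores $v+1$ at $x'$ if $I$ holds at $x'$, and $v-1$ otherwise. Arithmetic is modulo $N_j$.
\end{definition}

A register that follows $\top$ stores the address of each inner head. Reserve a $j$-register $C_j$ for each $j$. A tree is \emph{$j$-calibrated} if $L_j$ divides $H$ and $C_0,\dots,C_{j-1}$ all follow $\top$. We define the following $\ctl$ formulas by induction on $j$:
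\begin{align*}
S_0&=\top, & S_{j+1}&=\leaf\vee(S_j\wedge\fm{Zero}_j(C_j)),\\
\fm{Next}_j\,\varphi&=\op{AX}\,\op{A}(\neg S_j\U(S_j\wedge\varphi)), &
\fm{In}_j\,\varphi&=\varphi\vee\op{EX}\,\op{E}(\neg S_j\U(\neg S_j\wedge\varphi)),\\
\fm{Zero}_0(R)&=\textstyle\bigwedge_i\neg R^i, & \fm{Zero}_j(R)&=\neg\fm{In}_j(S_{j-1}\wedge R)\quad(j\ge1),\\
\fm{Full}_0(R)&=\textstyle\bigwedge_i R^i, & \fm{Full}_j(R)&=\neg\fm{In}_j(S_{j-1}\wedge\neg R)\quad(j\ge1).
\end{align*}
For fixed $j$ their size is polynomial. By induction on $j$, they have the following meaning in a $j$-calibrated tree.
\begin{itemize}
\item $S_j$ holds exactly at the $j$-heads, which include the leaves.
\item At an inner node, $\fm{Next}_j\,\varphi$ says that $\varphi$ holds at all nearest $j$-heads strictly below.
\item At an inner node, $\fm{In}_j\,\varphi$ says that $\varphi$ holds there or at a descendant in the same $j$-block.
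\item At an inner $j$-head, $\fm{Zero}_j(R)$ and $\fm{Full}_j(R)$ say that $R$ stores $0$ and $N_j-1$, respectively.
\end{itemize}

The next lemma is the core of the reduction. Each level of registers costs one quantifier block, and $\ctls$ obtains one level without quantifiers.

\begin{lemma}[Register lemma]\label{lm:reg}
Fix $j\ge0$. Given a $j$-register $R$ and $I$, one can compute in time $\poly(n)$ a $\Pi_j\ctl$ formula $\fm{Reg}_j(R,I)$ with the following property. In every $j$-calibrated tree in which $I$ is constant on each $j$-block, the formula holds at the root if and only if $R$ follows $I$. If $j\ge1$, one can also compute a $\Pi_{j-1}\ctls$ formula with this property.
\end{lemma}

\begin{proof}
Adding $1$ flips a bit exactly when all later bits are $1$. Subtracting $1$ flips it exactly when all later bits are $0$. We write $\oplus$ for exclusive or.

\medskip\noindent\textbf{Level $0$.}
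Put $\nu_i^+=R^i\oplus\bigwedge_{l>i}R^l$ and $\nu_i^-=R^i\oplus\bigwedge_{l>i}\neg R^l$. Put also $I^+=I\wedge\neg\leaf$ and $I^-=\neg I\wedge\neg\leaf$. The required formula is
\[
\fm{Zero}_0(R)\wedge\op{AG}\bigwedge_{i=1}^n\ \bigwedge_{\varepsilon\in\{+,-\}}
\Bigl(\bigl(\nu_i^\varepsilon\to\op{AX}(I^\varepsilon\to R^i)\bigr)\wedge
\bigl(\neg\nu_i^\varepsilon\to\op{AX}(I^\varepsilon\to\neg R^i)\bigr)\Bigr).
\]
From now on let $j\ge1$.

\medskip\noindent\textbf{Quantifying over nodes.}
A letter $x$ labels exactly one node if and only if the root satisfies the $\ctl$ formula
\[
\fm{One}(x)=\op{EF}x\wedge\op{AG}(x\to\op{AX}\,\op{AG}\neg x)\wedge
\op{AG}\bigwedge_{d<d'}\neg(\op{EX}_d\op{EF}x\wedge\op{EX}_{d'}\op{EF}x).
\]
We identify such a letter with its node. We abbreviate $\forall x(\fm{One}(x)\to\psi)$ by $\dot\forall x\,\psi$, and $\op{EF}(x\wedge\varphi)$ by $\varphi[x]$. The formula $(\op{EX}\,\op{EF}y)[x]$, written $x<y$, says that $x$ is a proper ancestor of $y$. All these formulas are evaluated at the root. Quantifiers will occur only under Boolean connectives and other quantifiers, so the usual prenex rules apply. Bound letters are always fresh.

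\medskip\noindent\textbf{Comparing addresses.}
For $0\le i<j$ we construct $\fm{Eq}_i(x,y)$ such that, for inner $i$-heads $x<y$, it holds if and only if $x$ and $y$ have the same address. Let $\fm{Eq}_0(x,y)=\bigwedge_{l}(C_0^l[x]\leftrightarrow C_0^l[y])$. For $i\ge1$, let
\[
\fm{Sub}_i(x,x')=\bigl(\fm{In}_i(x'\wedge S_{i-1})\bigr)[x],
\]
which says that $x'$ is an $(i-1)$-head in the $i$-block of $x$. Define
\begin{multline*}
\fm{Eq}_i(x,y)=\dot\forall x'\,\dot\forall y'\,\Bigl(\fm{Sub}_i(x,x')\wedge\fm{Sub}_i(y,y')\wedge x'<y'\wedge\fm{Eq}_{i-1}(x',y')\\
\to(C_i[x']\leftrightarrow C_i[y'])\Bigr).
\end{multline*}
Since $i<j$, the register $C_i$ stores addresses. If $x$ and $y$ have the same address, then bits with the same number agree, and the formula holds. Otherwise, choose the number of a bit on which the two addresses differ. Let $y'$ be an $(i-1)$-head with that number as its address in the block of $y$. The path from $x$ to $y$ crosses the whole block of $x$, so it contains an $(i-1)$-head $x'$ of that block with the same address as $y'$. The pair $x',y'$ falsifies the formula.

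The only quantified subformula in the body is $\fm{Eq}_{i-1}$, and it occurs once, negatively. Hence $\fm{Eq}_i$ has a prenex form in $\Pi_i\ctl$.

\medskip\noindent\textbf{Updating the register.}
Put
\[
\nu^+=R\oplus\op{AX}(S_j\vee\fm{Full}_j(R)),\qquad
\nu^-=R\oplus\op{AX}(S_j\vee\fm{Zero}_j(R)).
\]
Suppose that $R$ stores $v$ in a $j$-block, and let $x$ be a $(j-1)$-head of that block. Then $\nu^+$ and $\nu^-$ give, at $x$, the bits of $v+1$ and $v-1$ numbered by the address of $x$. The formula
\[
\fm{Adj}(x,y)=\bigl(S_{j-1}\wedge\neg\fm{Next}_j\neg\fm{In}_j(y\wedge S_{j-1}\wedge\neg\leaf)\bigr)[x]
\]
says that $x<y$ are inner $(j-1)$-heads in consecutive $j$-blocks. Define
\begin{multline*}
\fm{Reg}_j(R,I)=\fm{Zero}_j(R)\wedge\dot\forall x\,\dot\forall y\,\Bigl(\fm{Adj}(x,y)\wedge\fm{Eq}_{j-1}(x,y)\\
\to\bigl(R[y]\leftrightarrow((I[y]\wedge\nu^+[x])\vee(\neg I[y]\wedge\nu^-[x]))\bigr)\Bigr).
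\end{multline*}
This has a prenex form in $\Pi_j\ctl$, and it holds if $R$ follows $I$.

Conversely, suppose it holds. Then $R$ stores $0$ in the first block. Every $(j-1)$-head $y$ in a later block has exactly one ancestor $x$ in the preceding block that is a $(j-1)$-head with the same address. If $R$ stores $v$ in that preceding block, the formula forces $R$ to have the right bit of $v+1$ or $v-1$ at $y$. The choice between the two is the same throughout the block of $y$, because $I$ is constant there. Induction on the index of the block shows that $R$ follows $I$.

\medskip\noindent\textbf{Saving a block with $\ctls$.}
The path formula $\fm{ptr}=\op{X}_1\op{G}\neg\op{X}_1\top$ holds at the position where a path takes direction $1$ for the last time. It holds at no more than one position of a path. We call that node the \emph{pointer} of the path. Every inner node $y$ is the pointer of a path from the root, namely the one that goes to $y$ and continues in directions $1,0,0,\dots$. Define the path formulas
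\[
@\varphi=\op{F}(\fm{ptr}\wedge\varphi),\qquad
\fm{same}=\bigwedge_l(C_0^l\leftrightarrow @C_0^l),\qquad
\fm{in}\,\psi=\psi\vee\op{X}(\neg S_1\U(\neg S_1\wedge\psi)).
\]
At a position before the pointer, $@\varphi$ reads $\varphi$ at the pointer, and $\fm{same}$ says that the current node and the pointer have the same address as $0$-heads. The formula $\fm{in}\,\psi$ looks for $\psi$ in the rest of the current $1$-block along the path.

For $j=1$, use the quantifier-free formula
\begin{multline*}
\fm{Zero}_1(R)\wedge\op{A}\,\op{G}\Bigl(\op{X}\bigl(\neg S_1\U(S_1\wedge\fm{in}\,\fm{ptr})\bigr)\wedge\fm{same}\\
\to\bigl(@R\leftrightarrow((@I\wedge\nu^+)\vee(\neg @I\wedge\nu^-))\bigr)\Bigr).
\end{multline*}
It imposes the same constraints as $\fm{Reg}_1(R,I)$, with the current node as $x$ and the pointer as $y$.

For $j\ge2$, replace $\fm{Eq}_1(x,y)$ in the construction above by the quantifier-free formula
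\[
\op{A}\Bigl(\op{F}(y\wedge\fm{in}\,\fm{ptr})\to\op{G}\bigl(x\to\neg\fm{in}(\fm{same}\wedge(C_1\oplus @C_1))\bigr)\Bigr).
\]
Let $x<y$ be inner $1$-heads. The premise selects the paths whose pointer lies in the block of $y$, and every node of that block occurs as such a pointer. On such a path, the conclusion compares $C_1$ at the pointer with $C_1$ at the node of the block of $x$ that has the same address as a $0$-head. So this formula also says that $x$ and $y$ have the same address. After the replacement, $\fm{Eq}_i$ is in $\Pi_{i-1}\ctls$ for $i\ge1$, and $\fm{Reg}_j$ is in $\Pi_{j-1}\ctls$.

Since $j$ is fixed, all these formulas have size polynomial in $n$.
\end{proof}

\subsection{The reduction}

We now let each $r$-block carry a claim about one entry of the table of a ring system. The blocks immediately below it carry the two claims that justify it.

\begin{theorem}[Hardness over complete trees]\label{th:trees}
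Let $q$, $\T$ and $m$ be as in Definition~\ref{def:logic}. Satisfiability of $\Pi_q\T$ is $m$-{\rm EXPTIME}-hard over complete infinite trees, and $m$-{\rm EXPSPACE}-hard over complete finite trees.
\end{theorem}

\begin{proof}
The case of $\mu_k$ follows from that of $\ctl$. Let $r=m-1$. By Lemma~\ref{lm:reg}, the formulas $\fm{Reg}_j$ with $j\le r$ are available in $\Pi_q\T$ for both $\T=\ctl$ and $\T=\ctls$.

Let $M$ decide a language in $m$-EXPTIME (the \emph{infinite case}) or in $m$-EXPSPACE (the \emph{finite case}). Given $w$, take the ring system of Lemma~\ref{lm:ring}. Choose $n$ polynomial in $|w|$ so that $W=N_r=\exp_m(n)$ satisfies the hypothesis of part (2) in the infinite case, and of part (1) in the finite case. We use a further $r$-register $J$, a letter $D$, and letters $P_\alpha$ for $\alpha\in\Gamma$.

\medskip\noindent\textbf{Calibration.}
Let
\[
\fm{Cal}=\op{EX}\top\wedge\bigwedge_{j\le r}\fm{Reg}_j(C_j,\top)\wedge
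\bigwedge_{j<r}\op{AG}\bigl(S_j\wedge\neg\leaf\wedge\fm{Next}_j\,\leaf\to\fm{Full}_j(C_j)\bigr).
\]
The first conjunct says that $H\ge1$, so that the tree is $0$-calibrated. In a $j$-calibrated tree, $\fm{Reg}_j(C_j,\top)$ says that $C_j$ follows $\top$. Given this, the $j$-th formula of the last conjunction says that the deepest inner $j$-heads, if there are any, have address $N_j-1$. Equivalently, $L_{j+1}$ divides $H$. By induction, $\fm{Cal}$ holds if and only if $H\ge1$, the tree is $r$-calibrated, and $C_r$ follows $\top$.

\medskip\noindent\textbf{Directions.}
Let
\begin{multline*}
\fm{Dir}=\op{AG}\Bigl((D\to\op{AX}(S_r\vee D))\wedge(\neg D\to\op{AX}(S_r\vee\neg D))\\
\wedge(\op{EX}_0S_r\to\op{EX}_0\neg D\wedge\op{EX}_1D)\Bigr).
\end{multline*}
This makes $D$ constant on each $r$-block. It also ensures that both values of $D$ occur among the nearest $r$-heads below any inner $r$-head. So $\fm{Reg}_r(J,D)$ has its intended meaning: the value of $J$ decreases by one on some branches and increases by one on the others.

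\medskip\noindent\textbf{Claims.}
In the finite case let $\fm{Last}=\fm{Next}_r\,\leaf$ and $h=H/L_r-1$. In the infinite case let $\fm{Last}=\fm{Next}_r\,\fm{Full}_r(C_r)$ and $h=W-2$. In both cases $\fm{Last}$ holds at all $r$-heads of index $h$ and at none of smaller index.

Let $\fm{Init}_\alpha$ be $\fm{Zero}_r(J)$ for $\alpha=\mathit{start}$, $\neg\fm{Zero}_r(J)$ for $\alpha=\mathit{blank}$, and false for all other $\alpha$. Define
\begin{align*}
\fm{Step}_\alpha&=\bigvee_{f(\beta,\gamma)=\alpha}\fm{Next}_r\bigl((\neg D\to P_\beta)\wedge(D\to P_\gamma)\bigr),\\
\fm{Run}&=P_{\acc}\wedge\op{AG}\bigwedge_{\alpha\in\Gamma}\Bigl(S_r\wedge\neg\leaf\wedge P_\alpha\to
(\fm{Last}\wedge\fm{Init}_\alpha)\vee(\neg\fm{Last}\wedge\fm{Step}_\alpha)\Bigr).
\end{align*}
Let $\Theta$ be a prenex form of $\fm{Cal}\wedge\fm{Dir}\wedge\fm{Reg}_r(J,D)\wedge\fm{Run}$. By merging corresponding quantifier blocks we obtain $\Theta\in\Pi_q\T$ in polynomial time.

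\medskip\noindent\textbf{Correctness.}
Suppose that $\Theta$ holds. We claim that if $P_\alpha$ holds at an $r$-head of index $i\le h$ at which $J$ stores $v$, then
\[
\rho_W(h-i,v)=\alpha .
\]
The proof is by downward induction on $i$. For $i=h$ the claim is what $\fm{Init}_\alpha$ says. For $i<h$, the formula $\fm{Step}_\alpha$ provides $\beta,\gamma$ with $f(\beta,\gamma)=\alpha$. Among the next $r$-heads, one satisfies $P_\beta$ and stores $v-1$, and another satisfies $P_\gamma$ and stores $v+1$. The induction hypothesis and the recurrence for $\rho_W$ give the claim. At the root we obtain $\rho_W(h,0)=\acc$. Hence $M$ accepts $w$ by Lemma~\ref{lm:ring}.

Conversely, suppose that $M$ accepts $w$. In the finite case choose $h$ with $\rho_W(h,0)=\acc$, and take $H=(h+1)L_r$. In the infinite case $h=W-2$ has this property. Let every $C_j$ follow $\top$. Make $D$ true at exactly those $r$-heads whose last direction is not $0$, and extend it to their blocks. Let $J$ follow $D$. At an $r$-head of index $i\le h$ at which $J$ stores $v$, make only $P_{\rho_W(h-i,v)}$ true among the letters $P_\alpha$. Make all these letters false elsewhere. The resulting tree satisfies $\Theta$.
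\end{proof}

We can now state the classification.

\begin{theorem}[Complexity of temporalized logics]\label{th:main}
Let $k\ge2$, $p\ge1$ and $q\ge0$. Let $m=q+1$ if $\T$ is $\ctl$ or $\mu_k$, and $m=q+2$ if $\T$ is $\ctls$. The satisfiability problem for $\Sigma_p\pltl(\Sigma_q\T)$ is complete for the following classes.
\begin{center}\rm
\begin{tabular}{lll}
\hline
& DULSs & UULSs\\
\hline
separated formulas, $p\le m$ & $m$-EXPTIME & $m$-EXPSPACE\\
separated formulas, $p>m$ & $(p-1)$-EXPSPACE & $(p-1)$-EXPSPACE\\
all formulas & $(m+p-1)$-EXPTIME & $(m+p-1)$-EXPSPACE\\
\hline
\end{tabular}
\end{center}
The lower bounds in the first row hold without outer quantifiers.
\end{theorem}

\begin{proof}
The upper bounds are Theorems~\ref{th:down} and~\ref{th:up}.

For a prenex formula $\Theta$, let $\Theta^0$ be obtained by putting $\op{EX}_0$ in front of its quantifier-free part. Then $\Theta^0$ is false in a tree of height $0$. It holds in an almost $k$-ary tree of height $H+1$ if and only if $\Theta$ holds in the subtree at child $0$, which is complete of height $H$.

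\medskip\noindent\textbf{First row.}
A formula $\Theta\in\Pi_q\T$ is equivalent to the negation of an atom of the temporalized logic. It is satisfiable over DULSs if and only if it holds in some complete infinite tree. Similarly, $\Diamond\Theta^0$ is satisfiable over UULSs if and only if $\Theta$ holds in some complete finite tree. Apply Theorem~\ref{th:trees}.

\medskip\noindent\textbf{Second row.}
A $\Sigma_p\pltl$ formula is a separated formula that speaks only about the roots. Apply the lower bound in (F4).

\medskip\noindent\textbf{Third row.}
Apply Theorem~\ref{th:trees} with $q+p-1$ in place of $q$, which replaces $m$ by $m+p-1$. Write the given formula as $\mathcal Q\,\Theta$, where $\mathcal Q$ consists of its first $p-1$ blocks. Then $\Theta$ is equivalent to a $\Sigma_q\T$ formula or to the negation of one. Preceded by an empty existential block, $\mathcal Q$ is an outer prefix of $p$ blocks.

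Over DULSs use $\mathcal Q\,\Theta$ itself, which constrains only $t_0$. Over UULSs use $\mathcal Q\,(\neg Y\U(Y\wedge\Theta^0))$, where $Y$ is a fresh free letter. The first position at which $Y$ holds does not depend on the quantified letters. So the formula says that this position exists and that its tree satisfies $\mathcal Q\,\Theta^0$. It is therefore satisfiable if and only if $\mathcal Q\,\Theta$ holds in some complete finite tree.
\end{proof}

Taking $p=q=1$ and $\T=\ctls$ gives the result for the logic of~\cite{FM04}.

\begin{corollary}[Complexity of $\FML$]\label{co:main}
For every $k\ge2$, the satisfiability problem for $\FML$ is {\rm 3EXPTIME}-complete over DULSs and {\rm 3EXPSPACE}-complete over UULSs.
\end{corollary}

The third exponential is due to negated quantified atoms. Suppose that every quantified atom occurs positively. Then its bound letters can be renamed apart and its quantifiers deleted without affecting satisfiability, since witnesses can be chosen independently in each tree. By the case $q=0$ of Theorem~\ref{th:main}, this fragment is 2EXPTIME-complete over DULSs and 2EXPSPACE-complete over UULSs.

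\section{An optimal temporal logic counterpart}\label{sec:mu}

Corollary~\ref{co:main} rules out a better algorithm for $\FML$, but not a cheaper logic with the same expressive power. Let $\mu_1$ be the linear time $\mu$-calculus. Let $\mu_1(\mu_k)$ consist of the $\mu_1$ formulas whose atoms are closed $\mu_k$ formulas. This logic is closed under Boolean connectives.

We use two expressiveness results. First, MSO over DULSs is equivalent to temporalized automata with Rabin (equivalently, parity) tree automata as labels, and MSO over UULSs is equivalent to finite tree sequence automata~\cite[Theorems 3.3 and 3.6]{FM04}. Second, every parity automaton on complete infinite $k$-ary trees is equivalent to a $\mu_k$ formula, and every B\"uchi automaton on words is equivalent to a $\mu_1$ formula~\cite{Niw88,AN01}.

\begin{theorem}[Expressiveness and complexity of $\mu_1(\mu_k)$]\label{th:mu}
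For every $k\ge2$, the logic $\mu_1(\mu_k)$ is as expressive as MSO over both DULSs and UULSs. Its satisfiability problem is {\rm EXPTIME}-complete over DULSs and {\rm EXPSPACE}-complete over UULSs. The same lower bounds hold for every logic into which $\pltl(\ctl)$ can be translated in polynomial time.
\end{theorem}

\begin{proof}
Facts (F1) and (F2) also hold for arity $1$. A parity automaton on words becomes a B\"uchi automaton with polynomial overhead. So a $\mu_1$ formula of length $n$ has a B\"uchi automaton of size $2^{\poly(n)}$, computable in that time. The proofs of Lemma~\ref{lm:outer}(1) and Theorems~\ref{th:down} and~\ref{th:up} now apply with $p=m=1$. They give the two upper bounds. They also give an equivalent temporalized automaton over each kind of structure, and hence an equivalent MSO formula.

Conversely, take a temporalized automaton equivalent to a given MSO formula. Each of its labels $X_i$ is equivalent to a $\mu_k$ formula $\theta_i$. For infinite trees this is the result cited above. For finite trees, the sets of nodes with a run from each state form the least solution of the equations
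\[
Z_z=\bigvee_{(z,a)}(\chi_a\wedge\leaf)\ \vee\bigvee_{(z,a,z_0,\dots,z_{k-1})}\Bigl(\chi_a\wedge\bigwedge_{d<k}\op{EX}_dZ_{z_d}\Bigr).
\]
Here the disjunctions range over the transitions from $z$, and $\chi_a$ says that the current node is labeled $a$. Successive elimination of variables turns this solution into guarded $\mu_k$ formulas. A further disjunction over the leaf and root transitions of the initial states gives $\theta_i$.

As in Lemma~\ref{lm:compl}, acceptance of a tree sequence is a B\"uchi-recognizable property of the sequence of truth values of the $\theta_i$. Express this property in $\mu_1$ and substitute the $\theta_i$ for its letters.

Finally, the lower bounds for $\pltl(\ctl)$ are the first row of Theorem~\ref{th:main} with $q=0$. The usual fixpoint definitions translate $\pltl(\ctl)$ into $\mu_1(\mu_k)$ in polynomial time.
\end{proof}

The optimality claim needs some hypothesis on the competing logic. Otherwise, lengthening formulas artificially would lower the complexity of any decidable logic without changing its expressive power.

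\section{Conclusions and future work}\label{sec:concl}

We have given matching upper and lower bounds for the temporalized logics of time granularity at every level of quantifier alternation, and for finite tree sequence automata. Whenever the branching component determines the complexity, passing from DULSs to UULSs turns a time class into the space class with the same bound. Full MSO expressiveness is available at the complexity that $\pltl(\ctl)$ already has.

Our reductions use a number of proposition letters that grows with the input, and we have not studied fragments with a fixed number of letters. It would also be natural to seek a similar classification for the totally unbounded layered structure of Montanari and Puppis~\cite{MP04}, which has neither a finest nor a coarsest domain.

\begin{thebibliography}{99}

\bibitem{AN01} A.~Arnold and D.~Niwi\'nski. \emph{Rudiments of $\mu$-Calculus}. North-Holland, 2001.

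\bibitem{BD22} B.~Bednarczyk and S.~Demri. Why does propositional quantification make modal and temporal logics on trees robustly hard? \emph{Logical Methods in Computer Science} 18(3:5), 2022.

\bibitem{EJ91} E.~A. Emerson and C.~S. Jutla. Tree automata, mu-calculus and determinacy. In \emph{FOCS}, 1991.

\bibitem{EJ99} E.~A. Emerson and C.~S. Jutla. The complexity of tree automata and logics of programs. \emph{SIAM Journal on Computing} 29(1), 1999.

\bibitem{FM04} M.~Franceschet and A.~Montanari. Temporalized logics and automata for time granularity. \emph{Theory and Practice of Logic Programming} 4, 2004. Numbering refers to arXiv:cs/0311022.

\bibitem{Hol95} M.~Holzer. On emptiness and counting for alternating finite automata. In \emph{Developments in Language Theory}, 1995.

\bibitem{JOS18} P.~Jan\v{c}ar, P.~Osi\v{c}ka and Z.~Sawa. EXPSPACE-hardness of behavioural equivalences of succinct one-counter nets. arXiv:1801.01073, 2018.

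\bibitem{JS07} P.~Jan\v{c}ar and Z.~Sawa. A note on emptiness for alternating finite automata with a one-letter alphabet. \emph{Information Processing Letters} 104, 2007.

\bibitem{KMTV00} O.~Kupferman, P.~Madhusudan, P.~S. Thiagarajan and M.~Y. Vardi. Open systems in reactive environments: control and synthesis. In \emph{CONCUR}, 2000.

\bibitem{KVW00} O.~Kupferman, M.~Y. Vardi and P.~Wolper. An automata-theoretic approach to branching-time model checking. \emph{Journal of the ACM} 47(2), 2000.

\bibitem{LM14} F.~Laroussinie and N.~Markey. Quantified CTL: expressiveness and complexity. \emph{Logical Methods in Computer Science} 10(4:17), 2014.

\bibitem{MPP99} A.~Montanari, A.~Peron and A.~Policriti. Theories of $\omega$-layered metric temporal structures: expressiveness and decidability. \emph{Logic Journal of the IGPL} 7(1), 1999.

\bibitem{MP04} A.~Montanari and G.~Puppis. Decidability of the theory of the totally unbounded $\omega$-layered structure. In \emph{TIME}, 2004.

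\bibitem{MR95} A.~Monti and A.~Roncato. Completeness results concerning systolic tree automata and E0L languages. \emph{Information Processing Letters} 53, 1995.

\bibitem{MS95} D.~E. Muller and P.~E. Schupp. Simulating alternating tree automata by nondeterministic automata: new results and new proofs of the theorems of Rabin, McNaughton and Safra. \emph{Theoretical Computer Science} 141, 1995.

\bibitem{Niw88} D.~Niwi\'nski. Fixed points vs.\ infinite generation. In \emph{LICS}, 1988.

\bibitem{SVW87} A.~P. Sistla, M.~Y. Vardi and P.~Wolper. The complementation problem for B\"uchi automata with applications to temporal logic. \emph{Theoretical Computer Science} 49, 1987.

\bibitem{Sto74} L.~J. Stockmeyer. \emph{The Complexity of Decision Problems in Automata Theory and Logic}. PhD thesis, MIT, 1974.

\bibitem{VS85} M.~Y. Vardi and L.~J. Stockmeyer. Improved upper and lower bounds for modal logics of programs. In \emph{STOC}, 1985.

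\end{thebibliography}

\end{document}
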